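# Convergent high-order phase reduction for coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-order phase reduction expands the phase equations of coupled limit-cycle oscillators in powers of the coupling strength. This expansion can diverge at every nonzero coupling. We modify its recursion so that it converges. For analytic oscillators of any dimension, with arbitrary frequencies and coupling terms, the new series sums to the exact phase model as long as the invariant torus remains a normally attracting graph over the phases. For weak coupling we give an explicit range of validity and an error bound at every order, both independent of the number of oscillators. A solvable network shows that this bound is optimal among phase models with the same number of interacting bodies, up to a constant factor in the exponent.

> When interacting oscillators settle on an invariant torus, their phases obey a closed system of equations. Perturbation theory approximates these equations, but at a given coupling strength, adding more terms can make the approximation worse. Here we let the coupling grow from zero to its actual value and expand in the variable that controls this growth. Each order is computed by the same operations as in the usual theory. The resulting phase models converge to the exact one, even when the coupling is not small.

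## I. Introduction

Phase reduction replaces each self-sustained oscillator by a single angle [1,2]. The classical reduction is of first order in the coupling strength $\varepsilon$. Higher orders were derived for Stuart–Landau units and their deformations [3–5], and through isostable coordinates [6,7].

Mau, Rosenblum, and Pikovsky [8] gave a recursion to all orders for arbitrary planar oscillators and arbitrary coupling. Von der Gracht, Nijholt, and Rink [9] obtained all orders in any dimension by a parametrisation method, which has recently been used to analyze and design nonpairwise interactions [10].

All these results are asymptotic as $\varepsilon\to0$. The authors of Ref. [8] note that their approach gives no range of validity, and suggest that the phase equations should hold as long as an invariant torus exists. For the power series itself this fails: Sec. V contains a system whose torus exists for all $\varepsilon$ and whose series diverges for all $\varepsilon\neq0$.

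Other approaches do not give a convergent expansion in this setting. The theory of normal hyperbolicity [11,12] constructs the torus by an iteration that requires the flow of the coupled system. Optimally truncated expansions, familiar for slow manifolds [13], leave an exponentially small error. Resummations of Lindstedt series [14] assume Diophantine frequencies.

In this paper we show that a small change of the recursion in Ref. [8] makes it convergent.

- The new series converges to the exact phase model, together with first derivatives, along the entire branch of normally attracting tori that starts at $\varepsilon=0$ (Theorem 1).
- For weak coupling, the error at order $N$ is at most a constant times $\varepsilon^2\binom{N+p}{N}^{-1}$, where $p$ is of order $1/\varepsilon$. The constants are explicit and independent of the network size (Theorem 2).
- For pairwise coupling the model of order $N$ has $(N+2)$-body interactions, and all such models obey a lower bound of the same form (Theorem 3).

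The construction combines several classical ideas: adiabatic switching of an interaction [15], compactification of a parameter ramp by an extra variable [16], power series for invariant manifolds [17], and the conformal change of time used by Poincaré and Sundman [18]. In the example of Sec. V it reduces to a factorial series, a known way of summing divergent expansions [19,20]. To our knowledge, the recursion and the three theorems are new.

## II. Generic many-body couplings

Consider $M$ oscillators

$$\dot x_j=G_j(x_j)+\varepsilon S_j(x_1,\dots,x_M),\qquad x_j\in\mathbb R^{d_j},\quad\varepsilon>0. \tag{1}$$

The functions $G_j$ and $S_j$ are real-analytic, and each uncoupled unit has a hyperbolic stable limit cycle. Near the cycles there are analytic coordinates (Appendix A) in which

$$\dot\phi=\omega+\varepsilon Q(\phi,r),\qquad \dot r=Lr+B(\phi,r)+\varepsilon F(\phi,r). \tag{2}$$

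Here $\phi$ is the vector of asymptotic phases and $L$ is the block-diagonal Floquet matrix. The term $B_j=O(|r_j|^2)$ depends on oscillator $j$ only. No non-resonance condition is needed. Planar oscillators with $B=0$ are the setting of Ref. [8].

We write $|\cdot|$ for the maximum over the oscillators of Euclidean norms, chosen so that $\|e^{Lt}\|\le e^{-\kappa t}$ for $t\geq0$, with $\kappa>0$. These norms extend to complex vectors, and $x=(\phi,r)$ has norm $\max(|\phi|,|r|)$. Norms of functions are suprema over real phases.

We now replace $\varepsilon$ in Eq. (2) by $\varepsilon h(g)$, where

$$\dot g=\gamma g(1-g),\qquad h(g)=\frac1\Theta\int_0^\Theta\frac{ge^{-\gamma u}\,du}{1-g+ge^{-\gamma u}}=-\frac{\ln[1-(1-e^{-\gamma\Theta})g]}{\gamma\Theta}. \tag{3}$$

The rate $\gamma>0$ and the ramp duration $\Theta\ge0$ are free parameters. For $\Theta=0$ we put $h(g)=g$. Since $h(0)=0$ and $h(1)=1$, the oscillators are uncoupled at $g=0$, and Eq. (2) is recovered at $g=1$.

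A surface $r=R(\phi,g)$ is invariant under the extended system if

$$(\omega\cdot\partial_\phi-L)R+\gamma g(1-g)\partial_gR=\mathcal C, \tag{4}$$

where

$$\mathcal C=B(\phi,R)+\varepsilon h(g)\big[F(\phi,R)-Q(\phi,R)\cdot\partial_\phi R\big].$$

We expand in $g$:

$$R=\sum_{n\ge1}R_ng^n,\qquad \mathcal C=\sum_{n\ge1}\mathcal C_ng^n,\qquad Q(\phi,R)=\sum_{n\ge0}Q_ng^n.$$

The coefficient $\mathcal C_n$ involves only $R_1,\dots,R_{n-1}$. Equation (4) therefore gives the recursion

$$R_n=\Xi_n\big[(n-1)\gamma R_{n-1}+\mathcal C_n\big],\qquad \Xi_n[f](\phi)=\int_0^\infty e^{(L-n\gamma)s}f(\phi-\omega s)\,ds. \tag{5}$$

The operator $\Xi_n$ multiplies the Fourier mode $e^{i\mathbf k\cdot\phi}$ by $(n\gamma+i\mathbf k\cdot\omega-L)^{-1}$. Setting $g=1$, we define the phase model of order $N$ as

$$\dot\phi=\omega+\varepsilon\sum_{n=0}^NQ_n(\phi). \tag{6}$$

For example, for $h(g)=g$, with all functions evaluated at $r=0$,

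$$R_1=\varepsilon\,\Xi_1[F],\qquad R_2=\Xi_2\big[\gamma R_1+\varepsilon F_rR_1-\varepsilon Q\cdot\partial_\phi R_1+\tfrac12B_{rr}(R_1,R_1)\big],$$

$$Q_0=Q,\qquad Q_1=Q_rR_1,\qquad Q_2=Q_rR_2+\tfrac12Q_{rr}(R_1,R_1).$$

For $\gamma=0$ and $h(g)=g$, Eq. (5) is the recursion of Ref. [8]. Two of its features survive for $\gamma>0$.

First, let $\gamma$ be proportional to $\varepsilon$, with $h$ fixed. Induction gives $R_n=O(\varepsilon^n)$. Then $\sum R_n$ is a formal power series in $\varepsilon$ that solves the invariance equation of Eq. (2), and this formal solution is unique. Hence Eq. (6) agrees with the usual expansion through order $\varepsilon^{N+1}$.

Second, let the coupling be pairwise. Then component $j$ of $R_n$ is a sum of terms that each depend on $\phi_j$ and at most $n$ other phases. This follows by induction: every factor $Q$ or $F$ adds at most one oscillator and carries at least one power of $g$, while $B$ and $\Xi_n$ add no oscillators. Thus Eq. (6) contains at most $(N+2)$-body interactions.

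Both convergence proofs use a problem with finite memory $T$. Let $s\in[0,T]$ be time counted backward, and let $z$ be the present value of $g$, which may be complex. The coupling at time $s$ in the past is

$$\eta(s)=\varepsilon h(g(s)),\qquad g(s)=\frac{ze^{-\gamma s}}{1-z+ze^{-\gamma s}}. \tag{7}$$

We look for a solution $x(s)$ of the system with this coupling such that

$$\phi(0)=\phi_0,\qquad r(T)=0, \tag{8}$$

and we set $R^T(\phi_0,z)=r(0)$. For $z=0$ the only solution is $(\phi_0-\omega s,0)$. The implicit function theorem continues it analytically to small $z$.

**Lemma.** *As $T\to\infty$, the Taylor coefficients $R^T_n$ and $Q_n^T$ of $R^T(\phi,z)$ and $Q(\phi,R^T(\phi,z))$ at $z=0$ converge uniformly to $R_n$ and $Q_n$, with all derivatives in $\phi$.*

*Proof.* The graph of $R^T$ is the image of the surface $r=0$ under the time-$T$ flow of the extended system. So $R^T$ satisfies Eq. (4) with $\partial_TR^T$ added on the left, and it vanishes at $T=0$. Therefore

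$$R_n^T(\phi)=\int_0^Te^{(L-n\gamma)s}\big[(n-1)\gamma R^{T-s}_{n-1}+\mathcal C_n^{T-s}\big](\phi-\omega s)\,ds,$$

where $\mathcal C_n^T$ is formed from $R_1^T,\dots,R^T_{n-1}$. The claim follows by induction on $n$ and dominated convergence. ∎

## III. Convergence up to the breakdown of the torus

Suppose that Eq. (2), with coupling $e$ in place of $\varepsilon$, has an invariant $C^1$ torus $r=U_e(\phi)$. In the variables $(d\phi,\ dr-DU_e\,d\phi)$, the linearized time-$\tau$ flow on the torus is block triangular. Denote its tangential block by $Y$ and its normal block by $Z$. The torus is *normally attracting* if, for some $\tau>0$,

$$\max_\phi\ \|Z\|\max(1,\|Y^{-1}\|)<1. \tag{9}$$

This is the standard condition under which an attracting torus persists [11,12].

**Theorem 1.** *Suppose that for every $e\in[0,\varepsilon]$ there is a normally attracting invariant torus $r=U_e(\phi)$ in the domain of the coordinates (2). Assume that $U_0=0$ and that $e\mapsto U_e$ is continuous in $C^1$. Then for every sufficiently large $\Theta$, and every $\gamma\ge\gamma_0(\Theta)$, there are $C,\alpha>0$ such that*

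$$\|R_n\|_{C^1}+\|Q_n\|_{C^1}\le Cn^{-1-\alpha}\qquad(n\geq1),$$

*and*

$$\sum_{n\ge1}R_n=U_\varepsilon,\qquad \sum_{n\ge0}Q_n=Q(\cdot,U_\varepsilon).$$

No smallness of $\varepsilon$ is assumed, and the motion on the torus may be locked, quasiperiodic, or chaotic.

*Proof.* We continue $R^T$ holomorphically to a domain that contains the closed unit disc except for the point $z=1$, and then estimate it near that point.

**Step 1: constants and frames.** The left side of Eq. (9) is submultiplicative in $\tau$ and continuous in $e$. By compactness, there is one $\tau$ for which it is at most $1/8$ for all $e\in[0,\varepsilon]$. With $m=1/\max(1,\|Y^{-1}\|)$ we then have

$$\|Y^{-1}\|\le1/m,\qquad\|Z\|\le m/8,\qquad 0<m_*\le m\le1$$

for a constant $m_*$. Put $\zeta=m_*/100$.

In the *frame at $(\phi,e)$*, a vector $(d\phi,dr)$ has components

$$\xi=d\phi,\qquad \nu=\Lambda\,(dr-DU_e(\phi)\,d\phi),$$

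and norm $\max(|\xi|,|\nu|)$. Fix $\Lambda$ so large that the off-diagonal block of the linearized time-$\tau$ flow has norm at most $\zeta/2$.

Below we choose a small $\varrho$, then a large $\Theta\geq1$, then a large $\gamma\geq1$. In Steps 2–5, $C$ denotes constants independent of $\varrho,\Theta,\gamma,T,z,\phi_0$, while $C_\Theta$ may also depend on $\Theta$.

**Step 2: the complex coupling is nearly real.** Put $w=z/(1-z)$, and let $\Omega$ be the domain of all $z$ with $|w|<3/4$ or $|\arg w|<3\pi/4$. The closed unit disc without $z=1$ corresponds to $\operatorname{Re}w\ge-1/2$, so it lies in $\Omega$. Looking at $\arg w$ near $z=1$, we see that for small $c>0$ the domain $\Omega$ also contains

$$\Delta=\{z\ne1:\ |z|<1+c,\ |\arg(z-1)|>\pi/3\}.$$

Define $t=\gamma^{-1}\ln|w|$ and the real ramp

$$e(s)=\varepsilon\min\{1,\max\{0,(t-s)/\Theta\}\}.$$

By Eqs. (3) and (7), $\eta(s)/\varepsilon$ is the average over $u\in[0,\Theta]$ of $w'/(1+w')$, where $w'=we^{-\gamma(s+u)}$. In particular, $\eta(s)$ is holomorphic in $z\in\Omega$. The same average of the indicator of $|w'|>1$ equals $e(s)/\varepsilon$. For $z\in\Omega$ the two integrands differ by at most $C\min(|w'|,1/|w'|)$. Hence

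$$|\eta(s)-e(s)|\le\frac{C}{\gamma\Theta}\exp\big(-\gamma\operatorname{dist}(s,[t-\Theta,t])\big). \tag{10}$$

**Step 3: one time step.** Let $\phi_0$ be real, let $T=J\tau$ with $J$ an integer, and let $z$ belong to $\Omega_T=\{z\in\Omega:t<T\}$. This set is connected, because it is star-shaped in $w$. For a solution of Eq. (8) write

$$x_k=(\phi_k,r_k)=x(k\tau),\qquad e_k=e(k\tau),$$

$$y_k=\operatorname{Im}x_k,\qquad v_k=\operatorname{Re}r_k-U_{e_k}(\operatorname{Re}\phi_k).$$

Call the solution *admissible* if $|y_k|<\varrho$ and $|v_k|<\varrho$ for $0\le k\le J$.

At node $k$ we use the frame at $(\operatorname{Re}\phi_k,e_k)$. Let $\Phi_k$ be the flow map that takes $x_{k+1}$ to $x_k$. Let $Y_k,Z_k,m_k$ refer to the point of the torus $U_{e_{k+1}}$ over $\operatorname{Re}\phi_{k+1}$.

On this step, Eq. (10) gives $|\eta-e_{k+1}|\le C/\Theta$. For small $\varrho$ and large $\Theta$, an admissible solution therefore stays close to an orbit on that torus. By the uniform continuity of $DU_e(\phi)$,

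$$D\Phi_k=\operatorname{diag}(Y_k,Z_k)+E_k,\qquad\|E_k\|\le\zeta. \tag{11}$$

The same estimate holds for the flow map with coupling $\operatorname{Re}\eta$, along the segment from $\operatorname{Re}x_{k+1}$ to $x_{k+1}$. That map is real at real points. Integrating its derivative along the segment gives

$$y_k=[\operatorname{diag}(Y_k,Z_k)+E_k']\,y_{k+1}+f_k,\qquad\|E'_k\|\le\zeta,\qquad|f_k|\le C\int_{k\tau}^{(k+1)\tau}|\operatorname{Im}\eta|\,ds. \tag{12}$$

Finally, the real flow with constant coupling $e_{k+1}$ shrinks a small vertical distance from its torus by at least a factor of 4. Thus

$$|v_k|\le\tfrac14|v_{k+1}|+C|y_{k+1}|+C\int_{k\tau}^{(k+1)\tau}|\eta-e_{k+1}|\,ds+\|U_{e_k}-U_{e_{k+1}}\|. \tag{13}$$

**Step 4: admissible solutions satisfy $|y_k|,|v_k|\le\varrho/2$.** Let $k_*\le J$ be the least integer $k\ge0$ with $k\tau\ge t$.

For $s\ge k_*\tau$ we have $e(s)=0$, and the integral of $|\eta|$ over this range is at most $C/\gamma$. Admissibility makes $r$ small there, so $|B|\le\kappa|r|/2$. Since $r(T)=0$, it follows that

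$$|r(s)|\le C/\gamma,\qquad|\operatorname{Im}\phi(s)-\operatorname{Im}\phi_{k_*}|\le C/\gamma\qquad(s\ge k_*\tau). \tag{14}$$

For $k\le k_*$ define weights by $W_{k_*}=1$ and $W_k=m_kW_{k+1}/2$. Let $(\xi_k,\nu_k)$ be the components of $y_k$, and put $\mathcal Y=\max_{k\leq k_*}|y_k|/W_k$. Equation (12) gives

$$\frac{|\xi_{k+1}|}{W_{k+1}}\le\frac{|\xi_k|}{2W_k}+\frac{\mathcal Y}{100}+\frac{|f_k|}{W_k},\qquad
\frac{|\nu_k|}{W_k}\le\frac{|\nu_{k+1}|}{4W_{k+1}}+\frac{\mathcal Y}{50}+\frac{|f_k|}{W_k}.$$

The boundary values are $\xi_0=0$ and, by Eq. (14), $|\nu_{k_*}|\le C/\gamma$. Consequently

$$\mathcal Y\le C/\gamma+3\max_{k<k_*}|f_k|/W_k.$$

Now $W_k\ge(m_*/2)^{k_*-k}$, and

$$(k_*-k)\tau\le[t-\Theta-(k+1)\tau]+\Theta+2\tau.$$

If $\gamma\tau\ge\ln(2/m_*)$, Eq. (10) therefore yields

$$|f_k|/W_k\le(C/\gamma)(2/m_*)^{2+\Theta/\tau}.$$

Together with Eq. (14), this proves

$$|y_k|\le\frac{C_\Theta}\gamma\min(1,2^{k-k_*})\qquad(0\le k\le J). \tag{15}$$

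In Eq. (13) we have $v_J=0$, and the last two terms tend to zero uniformly as $\Theta\to\infty$. Choosing $\Theta$ large and then $\gamma$ large gives $|y_k|,|v_k|\le\varrho/2$.

**Step 5: holomorphic continuation.** By Eq. (11), $D\Phi_k$ maps the cone $|\nu|\le|\xi|$ into itself, and on this cone it multiplies $|\xi|$ by at least $m_k-\zeta>0$. The plane $dr=0$ at $s=T$ lies in the cone. So the map $\psi=\phi(T)\mapsto\phi(0)$ has an invertible derivative at every admissible solution.

Consider the pairs $(z,\psi)$, with phases lifted to $\mathbb C^M$, that give admissible solutions. By the implicit function theorem, their projection to $\Omega_T$ is a local biholomorphism. It is also proper: $\psi$ is bounded for fixed $T$, and by Step 4 limits of admissible solutions are admissible. Hence it is a finite covering of the connected set $\Omega_T$. Over $z=0$ there is exactly one point, so the covering has one sheet.

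Thus $R^T(\phi_0,z)$ and $D_\phi R^T(\phi_0,z)$ are holomorphic on $\Omega_T$. They are bounded uniformly in $T$ and $\phi_0$, the first by admissibility and the second by the cone condition.

**Step 6: the limit $z\to1$.** From now on, constants may depend on $\Theta$ and $\gamma$. Let $\ell=\lfloor(t-\Theta)/\tau\rfloor$ be large. For $k\le\ell$ we have $e_k=\varepsilon$, and Eqs. (10), (13), and (15) give

$$|y_k|+|v_k|\le C2^{k-\ell}.$$

In particular, $|R^T-U_\varepsilon(\phi_0)|\le C2^{-\ell}$.

To estimate the derivative, let $\bar x_k$ be the backward orbit on the torus $U_\varepsilon$ through the point over $\phi_0$. Gronwall's inequality and Eq. (10) give $|x_k-\bar x_k|\le CA^k2^{-\ell}$ for a constant $A\ge4$, as long as this quantity is small. It is at most $C2^{-\ell/2}$ for $k\le\ell'=\lfloor\ell/(2\log_2A)\rfloor$.

For these $k$, use the frames along $\bar x_k$. In them, $D\Phi_k$ is the triangular linearized flow on the torus, up to an error $O(2^{-\ell/2})$. Write the transported plane as $\nu=\Sigma_k\xi$. The cone condition gives $\|\Sigma_{\ell'}\|\le2$, and the triangular form gives

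$$\|\Sigma_k\|\le\tfrac12\|\Sigma_{k+1}\|+C2^{-\ell/2}\qquad(k<\ell').$$

Hence $\|\Sigma_0\|\le C2^{-\ell'}$, where $\Sigma_0=\Lambda(D_\phi R^T-DU_\varepsilon)$. Since $e^{-\gamma t}=|1-z|/|z|$, there is $\alpha\in(0,1)$ such that

$$|R^T-U_\varepsilon|+\|D_\phi R^T-DU_\varepsilon\|\le C|1-z|^\alpha\qquad(z\in\Delta\cap\Omega_T). \tag{16}$$

Away from $z=1$ this bound follows from Step 5. The same bound holds for $Q(\phi,R^T)-Q(\phi,U_\varepsilon)$ and its $\phi$-derivative.

**Step 7: the coefficients.** Let $T\to\infty$. By Montel's theorem and the Lemma, $\sum R_nz^n$, $\sum Q_nz^n$, and their $\phi$-derivatives extend holomorphically to $\Delta$ and inherit the bounds of Step 6.

We use the transfer theorem of Flajolet and Odlyzko [21]. If $f=\sum f_nz^n$ is holomorphic in $\Delta$ and $|f(z)|\le C_0|1-z|^\alpha$ there, then $|f_n|\le C_0C_1n^{-1-\alpha}$ for $n\ge1$, where $C_1$ depends only on $\alpha$ and $\Delta$.

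This gives the stated bounds on $R_n$ and $Q_n$. Letting $z\to1$ along the real axis identifies the sums. ∎

Because the convergence is in $C^1$, every hyperbolic periodic orbit of the exact phase model appears in Eq. (6) for all large $N$, with the same stability type.

There is also a partial converse. Suppose that $\sum\|R_n\|_{C^1}<\infty$ for some $\gamma$ and $\Theta$, and that the graphs $R(\cdot,g)$, $0\le g\le1$, stay in the coordinate domain. Then Eq. (4) holds for $0\le g<1$ by analyticity in $g$. By dominated convergence, $(1-g)\partial_gR\to0$ as $g\to1$. So $r=\sum R_n$ is an invariant torus of Eq. (2). In this sense, normal attraction along the branch is sufficient for convergence, and the existence of an invariant torus is necessary.

## IV. Explicit error bounds for weak coupling

For weak coupling the choice $h(g)=g$ suffices. Choose $\delta$ and $K$ so that $Q,F,B$ are holomorphic near the set

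$$\mathcal D=\{|\operatorname{Im}\phi|\le\delta,\ |r|\le\delta\}$$

and satisfy on it

$$|Q|,|F|\le K,\qquad\operatorname{Lip}Q,\operatorname{Lip}F\le K/\delta,\qquad\operatorname{Lip}B\le\kappa/4. \tag{17}$$

This is always possible, since $B=O(|r|^2)$. The constants do not depend on $M$ if, for example, there are finitely many types of units and of pair interactions, and the absolute row sums of the coupling matrix are bounded. Put $a=\varepsilon K/\delta$.

**Theorem 2.** *Let $h(g)=g$ and $4a\le\gamma\le\kappa/16$, and put $p=\kappa/(4\gamma)-1\geq3$. Then $U=\sum R_n$ defines an invariant torus of Eq. (2) that attracts all solutions with $|r|\le\delta$, and $Q(\cdot,U)=\sum Q_n$. For every $N\ge0$,*

$$\sum_{n>N}\|R_n\|\le228\,\frac{\delta a}{\kappa}\binom{N+p}{N}^{-1},\qquad\varepsilon\sum_{n>N}\|Q_n\|\le228\,\frac{\delta a^2}{\kappa}\binom{N+p}{N}^{-1}. \tag{18}$$

*Both series converge in $C^k$ for every integer $k<p$.*

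The theorem applies whenever $\varepsilon\le\kappa\delta/(64K)$. Taking $\gamma=4a$ gives $p=\kappa\delta/(16K\varepsilon)-1$.

The factor $\binom{N+p}{N}^{-1}=\prod_{n=1}^Nn/(n+p)$ covers three regimes. At fixed $N$ it is $O(\varepsilon^N)$. At $N=\lfloor p\rfloor$ it is at most $2^{-N}$, which is exponentially small in $1/\varepsilon$. Beyond that order it keeps decreasing, asymptotically as $\Gamma(p+1)N^{-p}$.

*Proof.* Define $T_0$ and $\theta_T$ by

$$e^{-2\gamma T_0}=1-8\gamma/\kappa,\qquad1/\theta_T=1-e^{-2\gamma(T+T_0)}.$$

Then $1<\theta_T\le\kappa/(8\gamma)$. Since $8\gamma/\kappa\le1/2$, we also have $e^{\kappa T_0/2}\le16$. We solve Eq. (8) in the whole disc $|z|<\theta_T$.

**Step 1: a weight.** Let $u=e^{-\gamma s}$, $u_T=e^{-\gamma T}$, and $D(s)=1-z(1-u)$, so that $g=zu/D$. Since $|z|<1/(1-u_T^2)$,

$$|z|(1-u_T)<1,\qquad|D|\ge\frac{u-u_T^2}{1-u_T^2}\ge\frac u2.$$

Therefore $|g|\le2|z|$, $\gamma|g|\le\kappa/4$, and $a|g|\le\kappa/16$. Put

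$$W(s)=\exp\Big(-\gamma\int_s^T|g|\,ds'\Big).$$

We claim that

$$a|g|W+a|\operatorname{Im}g|\le W'\le\kappa W/4. \tag{19}$$

Since $W'=\gamma|g|W$ and $\gamma\ge4a$, it is enough to show $|\operatorname{Im}g|\le3|g|W$. By symmetry we may assume $\operatorname{Im}z>0$, the real case being trivial.

The angle $\chi(s)=\pi-\arg g(s)$ lies in $(0,\pi)$ and obeys $\chi'=-\gamma|g|\sin\chi$. Hence

$$W(s)=\frac{\tan(\chi(T)/2)}{\tan(\chi(s)/2)}.$$

Consider the triangle with vertices $0$, $1$, and $D(T)$. Its angle at $0$ is $\chi(0)-\chi(T)$, and the opposite side has length $|z|(1-u_T)<1$. Its angle at $D(T)$ is $\chi(T)$, and the opposite side has length $1$. So $\chi(T)>\chi(0)/2\ge\chi(s)/2$. With $\chi=\chi(s)$, we obtain

$$\frac{|\operatorname{Im}g|}{|g|W}\le\frac{\sin\chi\,\tan(\chi/2)}{\tan(\chi/4)}=8\sin\frac\chi4\cos^3\frac\chi4\le\frac{3\sqrt3}2<3.$$

This proves Eq. (19). We also note that $W(0)\ge e^{-2\gamma T\theta_T}\ge e^{-1-2\gamma T}$.

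**Step 2: solution of the boundary value problem.** Let $|\operatorname{Im}\phi_0|<\delta e^{-1-2\gamma T}$. Equation (8) is equivalent to

$$\phi(s)=\phi_0-\omega s-\int_0^s\varepsilon gQ(x)\,ds',\qquad r(s)=\int_s^Te^{L(s'-s)}\big[B(x)+\varepsilon gF(x)\big]\,ds'. \tag{20}$$

Consider continuous paths with $|r|\le\delta$ and $|\operatorname{Im}x|\le\delta W$. They lie in $\mathcal D$. Comparing the values at $x$ and at $\operatorname{Re}x$, and using Eqs. (17) and (19), we find

$$|\operatorname{Im}(\varepsilon gQ)|,\ |\operatorname{Im}(\varepsilon gF)|\le\delta W',\qquad|\operatorname{Im}B|\le\kappa\delta W/4.$$

The right sides of Eq. (20) therefore satisfy

$$|\operatorname{Im}\phi|\le\delta W,\qquad|r|\le\tfrac5{16}\delta,\qquad|\operatorname{Im}r(s)|\le\frac{\kappa\delta}2W(s)\int_0^\infty e^{-3\kappa s'/4}ds'=\tfrac23\delta W(s).$$

So the map (20) preserves this set of paths.

In the norm $\sup_s e^{-\kappa s/2}|x(s)|$, its Lipschitz constant on paths in $\mathcal D$ is at most $(\kappa/4+\kappa/16)/(\kappa/2)=5/8$. Iteration from $(\phi_0-\omega s,0)$ converges uniformly. Hence $R^T$ is holomorphic in $(\phi_0,z)$.

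The same contraction estimate applies to any two solutions in $\mathcal D$ with equal $\phi(0)$ and arbitrary $r(T)$. It gives

$$|r(0)-\tilde r(0)|\le\tfrac83e^{-\kappa T/2}|r(T)-\tilde r(T)|. \tag{21}$$

**Step 3: summation over the memory.** The solution with memory $T+dT$ has $|r(T)|\le2\delta a|z|\,dT+o(dT)$. By Eq. (21),

$$|\partial_TR^T|\le\tfrac{16}3\delta a|z|e^{-\kappa T/2}.$$

Cauchy's estimate in the disc $|z|<\theta_T$ then gives

$$|\partial_TR_n^T|\le\tfrac{16}3\delta a\,\theta_T^{1-n}e^{-\kappa T/2}. \tag{22}$$

By the Lemma, $R_n=\int_0^\infty\partial_TR_n^T\,dT$. We sum over $n>N$, substitute $t=T+T_0$, and extend the integral to $t>0$:

$$\sum_{n>N}\|R_n\|\le\tfrac{16}3\delta a\,e^{\kappa T_0/2}\int_0^\infty e^{-2\gamma pt}(1-e^{-2\gamma t})^N\,dt=\frac{16\,\delta a\,e^{\kappa T_0/2}}{3\cdot2\gamma p}\binom{N+p}N^{-1}.$$

Since $2\gamma p\ge3\kappa/8$, the prefactor is at most $(2048/9)\,\delta a/\kappa<228\,\delta a/\kappa$. The same argument applied to $Q(\phi,R^T)$ adds a factor $K/\delta$. This proves Eq. (18).

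Cauchy's estimate in $\phi_0$ shows that $k$ derivatives multiply the bound (22) by at most a constant times $e^{2k\gamma T}$. The sum of the integrals remains finite for $k<p$.

**Step 4: identification of the sum.** The bound (22) is summable and integrable. Hence $U=\lim_{T\to\infty}R^T(\cdot,1)$ and $\sum Q_n=Q(\cdot,U)$.

At $z=1$ the coupling equals $\varepsilon$ at all times. The time-$t$ flow of Eq. (2) then maps the graph of $R^T(\cdot,1)$ into that of $R^{T+t}(\cdot,1)$. So the graph of $U$ is invariant.

By Eq. (17), real solutions cannot leave $|r|\le\delta$. Compare such a solution, after time $T$, with the solution on the torus that has the same final phase. Equation (21) bounds their distance by $\frac{16}3\delta e^{-\kappa T/2}$. ∎

## V. Optimality for a driven system

For large $N$, the bound (18) decays only as a power of $N$. We now show that this cannot be avoided.

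Let oscillators $3,\dots,M$ run freely and drive oscillator 2 through their mean field $H=(M-2)^{-1}\sum_{j\ge3}e^{i\phi_j}$. Let oscillator 2 drive oscillator 1:

$$\dot\phi_1=\omega+\varepsilon r_2\cos(\phi_2-\phi_1),\qquad\dot\phi_2=\omega+\varepsilon\operatorname{Im}(He^{-i\phi_2}),\qquad\dot r_2=-\kappa r_2+\varepsilon\operatorname{Re}(He^{-i\phi_2}). \tag{23}$$

All other equations are $\dot\phi_j=\omega$ and $\dot r_j=-\kappa r_j$. The units are planar and the coupling is pairwise. Condition (17) holds with $\delta=1$ and $K=12$ for every $M$.

Put $\vartheta=\phi_2-\arg H$ and $\lambda=\varepsilon|H|$. Then $\dot\vartheta=-\lambda\sin\vartheta$. At time $s$ in the past,

$$e^{i\vartheta(s)}=\frac{e^{i\vartheta}-b}{1-be^{i\vartheta}}=-b+(1-b^2)\sum_{k\ge1}b^{k-1}e^{ik\vartheta},\qquad b=\tanh\frac{\lambda s}2.$$

For every $\varepsilon$ there is thus a continuous invariant torus, on which

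$$r_2=U=\lambda\int_0^\infty e^{-\kappa s}\cos\vartheta(s)\,ds=c_0+\sum_{k\ge1}c_k\cos k\vartheta, \tag{24}$$

$$c_k=2\int_0^1\Big(\frac{1-b}{1+b}\Big)^{\kappa/\lambda}b^{k-1}\,db\qquad(k\geq1).$$

The recursion (5) with $h(g)=g$ can be solved in closed form. Its component for oscillator 2 is

$$R_n=\frac{\lambda}{\prod_{j=1}^n(\kappa+j\gamma)}\prod_{j=1}^{n-1}\big(j\gamma+\lambda\sin\vartheta\,\partial_\vartheta\big)\cos\vartheta.$$

For $\gamma=0$ this is the usual expansion. At $\vartheta=\pi/2$ its terms are $-(\lambda/\kappa)^n\tanh^{(n-1)}(0)$. They are unbounded for every $\lambda\ne0$, because $\tanh$ is not entire. So the usual series diverges, already for $M=3$. For $\gamma>0$ we get a factorial series in $\kappa/\gamma$, which converges in the range of Theorem 2.

The exact coupling function of oscillator 1 is $V=\varepsilon U\cos(\phi_2-\phi_1)$. Let $\mathcal E_{N,M}$ be the infimum of $\|V-P\|$ over all sums $P$ of continuous functions that each depend on at most $N+2$ phases.

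**Theorem 3.** *For all $\varepsilon>0$ and $N\ge0$,*

$$\liminf_{M\to\infty}\mathcal E_{N,M}\ge\frac{\varepsilon^2}{8\kappa+2\varepsilon}\binom{N+q}N^{-1},\qquad q=\frac{4\kappa}\varepsilon+1. \tag{25}$$

*Proof.* We use a variant of the symmetrization argument of Minsky and Papert [22]. Take $\phi_1,\phi_2$ and an auxiliary angle $\beta$ independent and uniform. Given these, take $\phi_3,\dots,\phi_M$ independent with density $[1+\cos(\phi_j-\beta)]/2\pi$. Define

$$\mathcal L[f]=\mathbb E\Big[f\,e^{-i[(N+2)\phi_2-\phi_1-(N+1)\beta]}\Big],$$

so that $|\mathcal L[f]|\le\|f\|$.

A term of $P$ that does not depend on both $\phi_1$ and $\phi_2$ is annihilated by $\mathcal L$. A term that depends on both involves at most $N$ other phases. Its average over those phases is a trigonometric polynomial of degree at most $N$ in $\beta$, so it is annihilated as well. Hence $\mathcal E_{N,M}\ge|\mathcal L[V]|$.

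As $M\to\infty$, the law of large numbers gives $H\to e^{i\beta}/2$. The function $U$ is bounded and continuous in $H$. By Eq. (24), $\mathcal L[V]\to\varepsilon c_{N+1}/4$, with $\lambda=\varepsilon/2$.

Finally, $(1-b)/(1+b)\ge(1-b)^2$, so

$$c_{N+1}\ge2\int_0^1(1-b)^{q-1}b^N\,db=\frac2q\binom{N+q}N^{-1}.$$

Since $\varepsilon/(2q)=\varepsilon^2/(8\kappa+2\varepsilon)$, this is Eq. (25). ∎

For $\varepsilon\le\kappa/768$, Theorem 2 gives an upper bound on $\mathcal E_{N,M}$ of the same form, with $p=\kappa/(192\varepsilon)-1$ in place of $q$. The two bounds have the same order $\varepsilon^{N+2}$ at fixed $N$. At fixed $\varepsilon$, both are powers of $N$ with exponents of order $\kappa/\varepsilon$. In particular, no $(N+2)$-body approximations of the phase model converge geometrically in $N$ uniformly in the network size.

## VI. Discussion

We have shown that high-order phase reduction can be made convergent. For weak coupling, the recursion of Ref. [8] needs only two changes: the Floquet exponents are shifted by $-n\gamma$ at order $n$, and the term $(n-1)\gamma R_{n-1}$ is added. With the ramp (3), the same recursion recovers the exact phase model along the whole normally attracting branch. This establishes the range of validity suggested in Ref. [8], for the modified series and under condition (9).

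The reason for convergence is visible in the proofs. A complex value of $z$ corresponds to shifting the moment of switching in complex time. The coupling then differs appreciably from a real one only around that moment. The phases acquire a small imaginary part, which does not grow as the switching recedes into the past.

The results have some limits. They require analytic equations. Theorem 1 does not give explicit values of $\Theta$ and $\gamma$, and the exponent $\alpha$ may be very small near the breakdown of the torus. The constants in Theorem 2 are conservative, and the exponents in Theorems 2 and 3 agree only up to a constant factor. The lower bound concerns the asymptotic phases of the uncoupled units, and does not cover coupling-dependent redefinitions of the phases. We have not tested the recursion numerically.

## Appendix A: Phase-amplitude coordinates in any dimension

Consider one uncoupled oscillator. Let $X(\vartheta)$ be its cycle, parametrized so that $\dot\vartheta=\omega$. Floquet's theorem gives a real analytic periodic frame $P(\vartheta)$ of the stable bundle, and a real stable matrix $L$, such that $P(\omega t)e^{Lt}$ solves the variational equation.

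In the coordinates $x=X(\vartheta)+P(\vartheta)r$, the oscillator obeys

$$\dot\vartheta=\omega+A(\vartheta,r),\qquad\dot r=Lr+\tilde B(\vartheta,r),\qquad A,\tilde B=O(|r|^2).$$

For complex initial data with small $|\operatorname{Im}\vartheta|$ and $|r|$, the amplitude decays exponentially and $\operatorname{Im}\vartheta$ changes by $O(|r|^2)$. Hence

$$\phi=\vartheta+\int_0^\infty A(\vartheta(t),r(t))\,dt$$

converges uniformly and is holomorphic. It satisfies $\dot\phi=\omega$ and $\phi=\vartheta+O(|r|^2)$, so it is the asymptotic phase [23]. Using $(\phi,r)$ as coordinates for every unit turns Eq. (1) into Eq. (2). The amplitude equation is never linearized, which is why resonances between Floquet exponents play no role.

If a Floquet multiplier is negative, the frame may have period $4\pi$, and we then take that phase modulo $4\pi$. The proofs do not depend on the period. The recursion (5) commutes with the deck transformation of this double cover, so the functions $Q_n$ remain $2\pi$-periodic.

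## References

1. A. T. Winfree, *The Geometry of Biological Time* (Springer, 1980).
2. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).
3. I. León and D. Pazó, Phys. Rev. E **100**, 012211 (2019).
4. E. Gengel, E. Teichmann, M. Rosenblum, and A. Pikovsky, J. Phys. Complex. **2**, 015005 (2021).
5. C. Bick, T. Böhle, and C. Kuehn, arXiv:2305.04277.
6. D. Wilson and B. Ermentrout, Phys. Rev. Lett. **123**, 164101 (2019).
7. Y. Park and D. Wilson, arXiv:2010.01194 and arXiv:2308.07425.
8. E. T. K. Mau, M. Rosenblum, and A. Pikovsky, "High-order phase reduction for coupled 2D oscillators," arXiv:2307.14711.
9. S. von der Gracht, E. Nijholt, and B. Rink, arXiv:2306.03320.
10. R. Muolo, H. Nakao, and C. Bick, arXiv:2609.20632.
11. N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971).
12. M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds* (Springer, 1977).
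13. K. Uldall Kristiansen, M. Brøns, and J. Starke, arXiv:1208.6420, and references therein.
14. G. Gallavotti and G. Gentile, arXiv:math-ph/0107012.
15. M. Gell-Mann and F. Low, Phys. Rev. **84**, 350 (1951).
16. S. Wieczorek, C. Xie, and C. K. R. T. Jones, Nonlinearity **34**, 2970 (2021).
17. X. Cabré, E. Fontich, and R. de la Llave, Indiana Univ. Math. J. **52**, 283 (2003).
18. K. F. Sundman, Acta Math. **36**, 105 (1913).
19. G. N. Watson, Rend. Circ. Mat. Palermo **34**, 41 (1912).
20. E. J. Weniger, arXiv:1005.0466.
21. P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).
22. M. Minsky and S. Papert, *Perceptrons* (MIT Press, 1969).
23. J. Guckenheimer, J. Math. Biol. **1**, 259 (1975).
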